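\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pmin}{\pi^*_{\min}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Separation Bounds\\[2pt] for Finite Gaussian Mixtures}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nguyen, Le, Rinaldo and Ho bounded the Hellinger distance between two Gaussian
location mixtures from below by Wasserstein distances between their mixing
measures, with explicit dependence on the minimum separation and the minimum
weight. We obtain all six of their bounds from one short argument. Its main
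step does not involve the separation: if at most $s$ true components lie in any
ball of a fixed radius, then the Hellinger distance controls the difference of
the mixing measures against every test function with $2s$ bounded derivatives.
The powers of the separation then come from rescaling a single bump function.
The argument also lowers the exponent $4k_*-3$ of the unstructured regime to
$2k_*-1$ (exact-specified) and $2k_*-2$ (over-specified), replaces the minimum
weight by its square root, and needs no bound on the diameter of a cluster.
\end{abstract}

\section{Introduction}

A Gaussian location mixture with known covariance $\Sigma$ has density
\[
p_G(x)=\int_\Theta f(x\mid\theta,\Sigma)\,dG(\theta),\qquad x\in\R^d,
\]
where $f(\cdot\mid\theta,\Sigma)$ is the density of $N(\theta,\Sigma)$ and the
mixing measure $G$ is a probability measure on $\Theta\subset\R^d$. The data are
drawn from $p_{G_*}$, where $G_*=\sum_{j=1}^{k_*}\pi_j^*\delta_{\theta_j^*}$,
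and the aim is to recover $G_*$.

\medskip\noindent
\textbf{From densities to mixing measures.}
Rates for $G_*$ are usually derived from rates for $p_{G_*}$ through a lower
bound on the Hellinger distance $d_H(p_G,p_{G_*})$ in terms of a Wasserstein
distance $W_p(G,G_*)$; see \cite{Nguyen13,HoNguyen16}. Rates that are uniform in
$G_*$ are due to Heinrich and Kahn \cite{HK}, Wu and Yang \cite{WY}, and Doss et
al.\ \cite{DWYZ}. The last two works proceed through moments, and Wu and Yang
convert moments into transport bounds by polynomial interpolation and
majorization on the line.

\medskip\noindent
\textbf{Separation and minimum weight.}
Nguyen, Le, Rinaldo and Ho \cite{NLRH} showed, in any dimension, how the lower
bound depends on
\[
\Delta=\min_{j\ne l}\|\theta_j^*-\theta_l^*\|
\qquad\text{and}\qquad \pmin=\min_j\pi_j^* .
\]
Their Theorems 1--6 cover three geometric regimes, each with the number of
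components known or over-specified. The proofs go regime by regime. They
construct Hermite polynomials that extract each weight, each mean and each
cluster mass, and estimate them in up to three zones around the true atoms.

These polynomials are reused in \cite{ZV}, and cluster-dependent exponents for
sparse mixtures are obtained in \cite{PRH}. Newton interpolation on separated
blocks of the real line gives related bounds for mixtures of experts \cite{MoE}
and admixtures \cite{Admix}. For $W_1$ with $k_*$ known and the true weights
bounded below, the unstructured exponent $2k_*-1$ appears in
\cite[Theorem~3.3]{LocScale}, where the common covariance may be unknown.

\medskip\noindent
\textbf{Goal and contributions.}
We give one self-contained proof of the six theorems of \cite{NLRH}. It rests on
the inequality
\begin{equation}\label{eq:intro}
\Big|\int g\,d(G-G_*)\Big|\le C\,\|g\|_{C^{2s}}\,d_H(p_G,p_{G_*}),
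\end{equation}
where $s$ bounds the number of true atoms in a ball of fixed radius and $C$ does
not depend on $\Delta$ or on the weights. Given \eqref{eq:intro}, weights and
means can be read off with ordinary bump functions. No polynomial with
coefficients growing as $\Delta\to0$ is needed. Nor is a division into zones, a
projection to the line, or a distinction between regimes.
Table~\ref{tab} lists the outcome. The local bounds are proved with one fitted
atom per Voronoi cell, which is the case proved and used in \cite{NLRH};
Remark~\ref{rem:local} shows that such a condition is necessary.

\begin{table}[ht]
\centering
\caption{The factor $F$ in $d_H\ge cF\cdot\text{loss}$. The last column applies
with $s=k_*$ in the single-cluster and unstructured regimes, and with
$s=s_{\max}$ in the multi-cluster regime.}\label{tab}
\medskip
\begin{tabular}{lcccc}
\toprule
&\multicolumn{3}{c}{Nguyen et al.\ \cite{NLRH}}&This paper\\
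\cmidrule(lr){2-4}
Loss&Single-cluster&Multi-cluster&Unstructured&\\
\midrule
$W_1$, local&$\Delta^{2k_*-1}$&$\Delta^{2s_{\max}-1}$&$\Delta^{4k_*-3}$&$\Delta^{2s-1}$\\
$W_1$, global&$\pmin\Delta^{2k_*-1}$&$\pmin\Delta^{2s_{\max}-1}$&$\pmin\Delta^{4k_*-3}$&$\sqrt{\pmin}\,\Delta^{2s-1}$\\
$W_2^2$&$\Delta^{2k_*-2}$&$\Delta^{2s_{\max}-2}$&$\Delta^{4k_*-3}$&$\Delta^{2s-2}$\\
\bottomrule
\end{tabular}
\end{table}

From \cite{NLRH} we keep the control of moments by the Hellinger distance, the
polynomial $\prod_j\|\theta-\theta_j^*\|^2$, the transport to the nearest true
atom, and the observation that a crowded cell forces an empty one. A smooth
cutoff also appears there, in the construction of the cluster-mass polynomial.
Our interpolation lemma is a form of Kergin's \cite{Kergin,Micchelli}. We
localize it with inverse-distance weights of the kind used by Shepard
\cite{Shepard} and Little \cite{Little}. Our transport lemma is a relative of
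the tree estimate for Wasserstein distances in \cite{HK}. All of these
ingredients are proved below.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Assumptions.}
The set $\Theta$ is compact and lies in the closed ball of radius $R$ about the
origin. The eigenvalues of $\Sigma$ lie in
$[\lambda_{\min},\lambda_{\max}]\subset(0,\infty)$. We take $k_*\ge2$, so that
$\Delta$ is defined, and assume $\Delta,\pmin>0$. Note that $\Delta\le2R$.

\medskip\noindent\textbf{Notation.}
Write $S=\{\theta_1^*,\dots,\theta_{k_*}^*\}$, $\nu=G-G_*$, and
\[
h=d_H(p_G,p_{G_*})=\Big(\tfrac12\int(\sqrt{p_G}-\sqrt{p_{G_*}})^2\Big)^{1/2}.
\]
Let $T(\theta)$ be the point of $S$ nearest to $\theta$, with ties broken by
index. The Voronoi cell of $a\in S$ is $V_a=T^{-1}(a)$. If $\theta\notin V_a$,
then $\Delta\le\|a-T(\theta)\|\le2\|\theta-a\|$, so
\begin{equation}\label{eq:cell}
\|\theta-a\|\ge\Delta/2\qquad(\theta\notin V_a).
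\end{equation}

Let $m$ be the dimension of the linear span of the supports of $G$ and $G_*$.
If $G$ has at most $k$ atoms, then $m\le\min\{d,k+k_*\}$. After a rotation the
span is $\R^m\times\{0\}$, which we identify with $\R^m$. Let $B$ be the closed
ball of radius $R$ about the origin in $\R^m$. For $g\in C^\infty(\R^m)$ put
$\|g\|_{C^n}=\max_{|\alpha|\le n}\sup_B|\partial^\alpha g|$. For a polynomial
$q$, let $|q|_1$ be the sum of the absolute values of its coefficients.

\begin{definition}\label{def}
Let $1\le s\le k_*$ and $r>0$. We call $G_*$ \emph{$(s,r)$-spread} if every open
ball of radius $r$ contains at most $s$ points of $S$.
\end{definition}

Every $G_*$ is $(k_*,R)$-spread, which covers the \emph{single-cluster} and
\emph{unstructured} regimes. In the \emph{multi-cluster} regime, $S$ is a union
of clusters of size at most $s_{\max}$ at mutual distance at least $D_0$. An
open ball of radius $D_0/2$ meets at most one cluster, so $G_*$ is
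$(s_{\max},D_0/2)$-spread. The bound $C_0\Delta$ on cluster diameters assumed in
\cite{NLRH} will not be used.

From now on $G_*$ is $(s,r)$-spread. We write $x\lesssim y$ if $x\le Cy$ with
$C$ depending only on $R$, $k_*$, $r$, $\lambda_{\max}$ and an upper bound for
$m$. The following is our main tool.

\begin{proposition}\label{prop:smooth}
For every probability measure $G$ on $\Theta$ and every $g\in C^\infty(\R^m)$,
\[
\Big|\int g\,d\nu\Big|\lesssim\|g\|_{C^{2s}}\,h .
\]
\end{proposition}

To state rates we also need a standard density bound, which plays no part in
the Hellinger inequalities. Let $\widehat G_n$ maximize the likelihood of
$n\ge2$ independent observations from $p_{G_*}$ over the mixing measures on
$\Theta$ with at most $k$ atoms, where $k\ge k_*$ is fixed. Put
$\tau_n=(d\log n/n)^{1/2}$.

\begin{proposition}\label{prop:density}
There is $C=C(R,k,\lambda_{\min})$ such that
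$d_H(p_{\widehat G_n},p_{G_*})\le C\tau_n$ with probability at least $1-1/n$.
\end{proposition}

\section{Exact-specified Setting}

\begin{theorem}\label{thm:exact}
There is $c=c(R,k_*,r,\lambda_{\max})>0$ such that the following hold for every
mixing measure $G$ on $\Theta$ with at most $k_*$ atoms.

\noindent
(a) (Local bound) If no Voronoi cell contains two atoms of $G$, then
\[
d_H(p_G,p_{G_*})\ge c\,\Delta^{2s-1}\,W_1(G,G_*).
\]
(b) (Global bound) In all cases,
\[
d_H(p_G,p_{G_*})\ge c\,\sqrt{\pmin}\;\Delta^{2s-1}\,W_1(G,G_*).
\]
\end{theorem}

The choices of $(s,r)$ after Definition~\ref{def} give Theorems 1--3 of
\cite{NLRH}, because $\sqrt{\pmin}\ge\pmin$ and
$\Delta^{4k_*-3}\le(2R)^{2k_*-2}\Delta^{2k_*-1}$.

\begin{corollary}\label{cor:exact}
Let $k=k_*$. For some $C=C(R,k_*,r,\lambda_{\min},\lambda_{\max})$, with
probability at least $1-1/n$,
\[
W_1(\widehat G_n,G_*)\le C\,(\pmin)^{-1/2}\Delta^{-(2s-1)}\tau_n .
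\]
Once the right side is below $\pmin\Delta/2$, the factor $(\pmin)^{-1/2}$ may be
dropped.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:density} with Theorem~\ref{thm:exact}(b). By
\eqref{eq:cell}, an empty cell forces $W_1\ge\pmin\Delta/2$. Below this level
each cell holds exactly one fitted atom, and part (a) applies.
\end{proof}

\begin{remark}\label{rem:local}
As printed, the local statements in \cite{NLRH} ask only that each fitted atom
lie within $\Delta/4$ of a true atom. Their proofs, and their application to the
MLE, work with exactly one fitted atom in each cell. Without that condition the
local bound is false. Take $d=1$, $\Sigma=1$, $0<t\le1/4$, and
\[
G_*=(1-t^4)\delta_0+t^4\delta_1,\qquad G=\tfrac12(\delta_{-t}+\delta_t).
\]
Then $\Delta=1$ and $W_1(G,G_*)\ge t$. With $\phi$ the standard normal density,
$d_H^2(p_{G_*},\phi)\le t^4$ and
$d_H^2(p_G,\phi)\le\chi^2(p_G\|\phi)=\cosh(t^2)-1$. Hence $h=O(t^2)$.
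\end{remark}

\section{Over-specified Setting}

\begin{theorem}\label{thm:over}
For every probability measure $G$ on $\Theta$,
\[
d_H(p_G,p_{G_*})\ge c\,\Delta^{2s-2}\,W_2^2(G,G_*),
\]
where $c>0$ depends only on $R$, $k_*$, $r$, $\lambda_{\max}$ and an upper bound
for $m$. One may use the bound $d$, or $\min\{d,k+k_*\}$ if $G$ has at most $k$
atoms.
\end{theorem}

With Proposition~\ref{prop:density} this gives the following rate.

\begin{corollary}\label{cor:over}
For some $C=C(R,k,r,\lambda_{\min},\lambda_{\max})$, with probability at least
$1-1/n$,
\[
W_2(\widehat G_n,G_*)\le C\,\Delta^{-(s-1)}\tau_n^{1/2}.
\]
\end{corollary}

The same choices of $(s,r)$ give Theorems 4--6 of \cite{NLRH}, since
$\Delta^{4k_*-3}\le(2R)^{2k_*-1}\Delta^{2k_*-2}$.

\begin{remark}
The constants in \cite{NLRH} also depend on $\min\{d,k+k_*\}$, through Lemma~2
there, and this cannot be avoided. Let $\Sigma=I_d$, let $U$ be uniform on
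$\{\pm e_1,\dots,\pm e_d\}$, and put $G_*=\frac12(\delta_0+\delta_{2e_1})$ and
$G=\frac12(U+\delta_{2e_1})$. Then $W_2^2(G,G_*)\ge1/2$, whereas convexity of
$d_H^2$ gives $h^2\le\chi^2(p_U\|p_{\delta_0})=(\cosh1-1)/d$.
\end{remark}

\section{Proof Sketch}

Everything is organized around the polynomial
\[
P(\theta)=\prod_{a\in S}\|\theta-a\|^2 .
\]
It is nonnegative and vanishes on $S$, so $\int P\,d|\nu|=\int P\,d\nu$. This is
a combination of moments of $\nu$ and is therefore $O(h)$. Now interpolate a
smooth function $g$ twice at each point of $S$. The interpolant integrates to
$O(h)$ because it is a polynomial, and the remainder does so because it is
bounded by a multiple of $P$. Only $s$ points of $S$ are close to any given
point, so $2s$ derivatives of $g$ suffice. This is
Proposition~\ref{prop:smooth}.

A bump of width $\ell\ge\Delta$ has $C^{2s}$ norm of order $\ell^{-2s}$, and
moving mass across a gap of length $\ell$ costs $\ell^2$ in $W_2^2$. The product
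is at most of order $\Delta^{2-2s}$, which explains Theorem~\ref{thm:over}. The
estimates in that proof then yield Theorem~\ref{thm:exact} in a few lines.
Complete proofs are in Appendix~\ref{app:proofs}.

\section{Discussion}

The kernel enters Theorems~\ref{thm:exact} and \ref{thm:over} only through
Lemma~\ref{lem:moments}. Its proof uses only that an observation has the form
$\theta+Z$, with $Z$ independent of $\theta$ and
$M=\sup_{\|u\|=1}\E|\langle u,Z\rangle|^{4k_*}$ finite. Both theorems therefore
hold for any location family with $M<\infty$, with $M$ in place of
$\lambda_{\max}$. This includes Laplace kernels and Student kernels with more
than $4k_*$ degrees of freedom, and carries out in those cases an extension
proposed in \cite[Section~6.1]{NLRH}. Our argument does not address unknown
covariances, for which see \cite{LocScale}.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Preliminary Results}

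\begin{lemma}\label{lem:moments}
If $q$ is a polynomial on $\R^m$ of degree at most $2k_*$, then
$|\int q\,d\nu|\lesssim|q|_1\,h$.
\end{lemma}

\begin{proof}
The first $m$ coordinates of an observation have the form $Y=\theta+Z$, where
$Z$ is Gaussian noise. Let $\alpha\in\mathbb N^m$ with $|\alpha|\le2k_*$. Factor
$p_G-p_{G_*}=(\sqrt{p_G}-\sqrt{p_{G_*}})(\sqrt{p_G}+\sqrt{p_{G_*}})$ and apply
Cauchy--Schwarz:
\[
|\E_GY^\alpha-\E_{G_*}Y^\alpha|
\le2h\,\big(\E_GY^{2\alpha}+\E_{G_*}Y^{2\alpha}\big)^{1/2}\lesssim h .
\]
By the binomial theorem,
\[
\E_GY^\alpha-\E_{G_*}Y^\alpha=\int\theta^\alpha\,d\nu
+\sum_{\beta\le\alpha,\ \beta\ne\alpha}\binom\alpha\beta\,
\E Z^{\alpha-\beta}\int\theta^\beta\,d\nu .
\]
Induction on $|\alpha|$ gives $|\int\theta^\alpha\,d\nu|\lesssim h$.
\end{proof}

\begin{lemma}\label{lem:newton}
Let $z_1,\dots,z_n\in B$, with $n\le2k_*$ and repetitions allowed, and let
$g\in C^\infty(\R^m)$. There is a polynomial $q$ of degree less than $n$ such
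that
\[
|q|_1\lesssim\|g\|_{C^n},\qquad
|g(\theta)-q(\theta)|\lesssim\|g\|_{C^n}\prod_{j=1}^n\|\theta-z_j\|
\quad(\theta\in B).
\]
\end{lemma}

\begin{proof}
For $n=0$ take $q=0$. For $n\ge1$ write
\[
g(\theta)=g(z_n)+\sum_{i=1}^m(\theta-z_n)_i\,g_i(\theta),\qquad
g_i(\theta)=\int_0^1\partial_ig\big(z_n+t(\theta-z_n)\big)\,dt .
\]
Since $B$ is convex, $\|g_i\|_{C^{n-1}}\le\|g\|_{C^n}$. By induction there are
polynomials $q_i$ for $g_i$ and the points $z_1,\dots,z_{n-1}$. Then
$q=g(z_n)+\sum_i(\theta-z_n)_i\,q_i$ has both properties, because
$g-q=\sum_i(\theta-z_n)_i(g_i-q_i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Since $P$ vanishes on $S$, Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:P}
\int P\,dG=\int P\,d\nu\lesssim h .
\end{equation}
For $A\subseteq S$ with $|A|=s$, put
\[
Q_A(\theta)=\prod_{a\in S\setminus A}\|\theta-a\|^2,
\qquad Q=\sum_{|A|=s}Q_A .
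\]
(If $s=k_*$, then $Q=1$.) Given $\theta$, let $A$ consist of the $s$ points of
$S$ nearest to it. The remaining points are at distance at least $r$, so
$Q(\theta)\ge Q_A(\theta)\ge r^{2(k_*-s)}$. Also $|Q|_1\lesssim1$. The quotient
rule now gives $\|g/Q\|_{C^{2s}}\lesssim\|g\|_{C^{2s}}$.

Apply Lemma~\ref{lem:newton} to $g/Q$ and the points of $A$, each listed twice,
and call the resulting polynomial $q_A$. Then $q=\sum_AQ_Aq_A$ has degree less
than $2k_*$, satisfies $|q|_1\lesssim\|g\|_{C^{2s}}$, and on $B$
\[
|g-q|\le\sum_AQ_A\,|g/Q-q_A|
\lesssim\|g\|_{C^{2s}}\sum_AQ_A\prod_{a\in A}\|\theta-a\|^2
\lesssim\|g\|_{C^{2s}}\,P .
\]
In particular $g=q$ on $S$. By Lemma~\ref{lem:moments} and \eqref{eq:P},
\[
\Big|\int g\,d\nu\Big|\le\Big|\int q\,d\nu\Big|+\int|g-q|\,dG
\lesssim\|g\|_{C^{2s}}\,h .\qedhere
\]
\end{proof}

For a nonempty proper subset $A$ of $S$, let $\ell(A)\in[\Delta,2R]$ be the
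distance from $A$ to $S\setminus A$.

\begin{lemma}\label{lem:cut}
For probability measures $\mu$ and $\mu'$ on $S$,
\[
W_2^2(\mu,\mu')\le k_*^2\max_{\emptyset\ne A\subsetneq S}
\ell(A)^2\,|\mu(A)-\mu'(A)| .
\]
\end{lemma}

\begin{proof}
Let $\kappa(a,b)$ be the length of a shortest path from $a$ to $b$ in $S$, where
a step from $x$ to $y$ has length $\|x-y\|^2$. This is a metric. A shortest path
has fewer than $k_*$ steps, so Cauchy--Schwarz gives
$\kappa(a,b)\le\|a-b\|^2\le k_*\kappa(a,b)$.

By Kantorovich--Rubinstein duality \cite[Theorem~1.14]{Villani}, the optimal
transport cost for the metric $\kappa$ equals $\int\psi\,d(\mu-\mu')$ for some
$\psi$ with $|\psi(a)-\psi(b)|\le\kappa(a,b)$. Let $t_1<\dots<t_N$ be the values
of $\psi$, and put $A_i=\{\psi>t_i\}$. If $a\in A_i$ and $b\in S\setminus A_i$,
then $t_{i+1}-t_i\le\psi(a)-\psi(b)\le\|a-b\|^2$. Hence
$t_{i+1}-t_i\le\ell(A_i)^2$, and
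\[
W_2^2(\mu,\mu')\le k_*\int\psi\,d(\mu-\mu')
=k_*\sum_{i<N}(t_{i+1}-t_i)\big(\mu(A_i)-\mu'(A_i)\big)
\]
is bounded as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:over}}

Put
\[
\eps=h\,\Delta^{2-2s},\qquad \rho(\theta)=\|\theta-T(\theta)\|,\qquad
\widetilde G=T_\#G,\qquad b_a=\int_{V_a}(\theta-a)\,dG(\theta).
\]

\noindent\emph{Step 1 - Distance to the true atoms.}
Order the points of $S$ by their distance from $\theta$. The first is at
distance $\rho(\theta)$. The next $s-1$ are at distance at least $\Delta/2$ by
\eqref{eq:cell}, and the rest at distance at least $r$. Thus
$P\ge\rho^2(\Delta/2)^{2s-2}r^{2(k_*-s)}$, and \eqref{eq:P} gives
\begin{equation}\label{eq:var}
\int\rho^2\,dG\lesssim\eps .
\end{equation}

\noindent\emph{Step 2 - Weights and means.}
Let $\Delta\le\ell\le2R$, and let $g$ be smooth with
$\|g\|_{C^n}\lesssim\ell^{-n}$ for $n\le2s$. Expand $g(\theta)$ to first order
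at $T(\theta)$ and integrate against $G$. By Proposition~\ref{prop:smooth} and
\eqref{eq:var},
\begin{equation}\label{eq:taylor}
\Big|\int g\,d(\widetilde G-G_*)+\sum_{a\in S}\langle\nabla g(a),b_a\rangle\Big|
\lesssim\Big|\int g\,d\nu\Big|+\|g\|_{C^2}\int\rho^2\,dG
\lesssim\frac{h}{\ell^{2s}}+\frac{\eps}{\ell^2}\le\frac{2\eps}{\ell^2}.
\end{equation}
Fix a smooth function $\chi$ on $\R^m$ that equals $1$ near the origin and $0$
outside the ball of radius $1/2$. We use \eqref{eq:taylor} for two functions
built from $\chi$. Both satisfy the derivative bounds, by the chain and product
rules.

For $\emptyset\ne A\subsetneq S$ and $\ell=\ell(A)$, the function
$g=1-\prod_{a\in A}\big(1-\chi((\theta-a)/\ell)\big)$ equals $1$ near $A$ and
$0$ near $S\setminus A$. Therefore
\begin{equation}\label{eq:mass}
\ell(A)^2\,|\widetilde G(A)-G_*(A)|\lesssim\eps .
\end{equation}
For $a\in S$, a unit vector $u$ and $\ell=\Delta$, the function
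$g=\chi((\theta-a)/\Delta)\,\langle u,(\theta-a)/\Delta\rangle$ vanishes on $S$.
Its gradient is $u/\Delta$ at $a$ and zero at the other points of $S$. As $u$ is
arbitrary,
\begin{equation}\label{eq:mean}
\|b_a\|\lesssim\eps/\Delta .
\end{equation}

\noindent\emph{Step 3 - Conclusion.}
Lemma~\ref{lem:cut} and \eqref{eq:mass} give
$W_2^2(\widetilde G,G_*)\lesssim\eps$. The map $T$ transports $G$ to
$\widetilde G$, so \eqref{eq:var} yields
\[
W_2^2(G,G_*)\le2\int\rho^2\,dG+2W_2^2(\widetilde G,G_*)\lesssim\eps .
\]
This is the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

Here $m\le2k_*$, so the constants do not depend on $d$. We keep the notation of
the preceding proof.

(a) Each cell holds at most one atom of $G$, so
$\int\rho\,dG=\sum_a\|b_a\|$. For $a,b\in S$ we have
$\|a-b\|\le\|a-b\|^2/\Delta$. By \eqref{eq:mean} and Step~3,
\[
W_1(G,G_*)\le\int\rho\,dG+W_1(\widetilde G,G_*)
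\le\sum_{a\in S}\|b_a\|+\frac{W_2^2(\widetilde G,G_*)}{\Delta}
\lesssim\frac\eps\Delta=\frac{h}{\Delta^{2s-1}} .
\]

(b) If (a) applies there is nothing more to prove. Otherwise some cell holds two
atoms of $G$, so another cell $V_a$ holds none. By \eqref{eq:cell}, every
coupling moves the mass of $G_*$ at $a$ by at least $\Delta/2$. Hence
$W_2(G,G_*)\ge\sqrt{\pmin}\,\Delta/2$, and Theorem~\ref{thm:over} gives
\[
W_1(G,G_*)\le W_2(G,G_*)\le\frac{2\,W_2^2(G,G_*)}{\sqrt{\pmin}\,\Delta}
\lesssim\frac{h}{\sqrt{\pmin}\,\Delta^{2s-1}} .
\]
This completes the proof. \qed

\section{Density Estimation Rate}

We prove Proposition~\ref{prop:density} by the classical union bound over upper
brackets; compare \cite{WongShen}. Here constants depend only on $R$, $k$ and
$\lambda_{\min}$. Since $d_H\le1$, we may assume $d\le n$. After a linear change
of variables, $\Sigma=I_d$ and all means have norm at most
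$R'=R/\sqrt{\lambda_{\min}}$.

Put $\eta=n^{-3}$ and fix an $\eta$-net of the ball of radius $R'$ with at most
$(1+2R'/\eta)^d$ points. Given $G=\sum_{i\le k}\pi_i\delta_{\theta_i}$, round
each $\pi_i$ up to a multiple $\pi_i'$ of $\eta$, and choose a net point
$\theta_i'$ within $\eta$ of $\theta_i$. The inequality
$\|x-\theta_i\|^2\ge\|x-\theta_i'\|^2/(1+\eta)-\eta$ shows that
\[
p_G\le u_G:=e^{\eta/2}(1+\eta)^{d/2}\sum_{i\le k}\pi_i'\,
f\big(\cdot\mid\theta_i',(1+\eta)I_d\big),
\qquad\int u_G\le e^{\eta(d+k)}\le1+Cn^{-2}.
\]
There are at most $\exp(Cd\log n)$ distinct functions $u_G$. If
$d_H(p_G,p_{G_*})>t$, then $\sqrt{u_G}\le\sqrt{p_G}+\sqrt{u_G-p_G}$ and
Cauchy--Schwarz give
\[
\int\sqrt{u_G\,p_{G_*}}\le1-t^2+C/n .
\]
By Markov's inequality applied to $\prod_i\sqrt{u_G(X_i)/p_{G_*}(X_i)}$, the
event $\prod_iu_G(X_i)\ge\prod_ip_{G_*}(X_i)$ has probability at most
$e^{C-nt^2}$. This event occurs for $G=\widehat G_n$. A union bound over the
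functions $u_G$ with $d_H(p_G,p_{G_*})>t$ therefore gives
\[
\mathbb P\big(d_H(p_{\widehat G_n},p_{G_*})>t\big)\le\exp(Cd\log n+C-nt^2).
\]
Take $t$ to be a sufficiently large multiple of $\tau_n$. \qed

\end{document}
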